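\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[unicode]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}

\begin{document}

\title[The effective irrationality measure of $\pi$ is at most $5.55$]{The effective irrationality measure of $\boldsymbol\pi$ \\ is at most $\mathbf{5.55}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 11J82; Secondary 11C20, 31A15}
\keywords{$\pi$; effective irrationality measure; Hankel determinant; logarithmic energy}

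\begin{abstract}
Using Hankel determinants of the integrals of Moor and Rieck, we prove that $|\pi-a/q|>q^{-5.55}$
for all $q$ beyond an effectively computable bound. The best previous effective exponent was their $6.0446$,
which superseded the $7.1032\dots$ of Zeilberger and Zudilin.
The exponent $2+\epsilon$ was obtained recently, but with no effective bound on~$q$.
\end{abstract}

\maketitle

\part*{Introduction: From which denominator on?}

The \emph{irrationality measure} of an irrational number $x$ is the infimum of the exponents $\mu$ for which
$$
\biggl|x-\frac aq\biggr|>\frac1{q^{\mu}}
$$
holds for all integers $a$ and all integers $q\ge q_0(\mu)$.
An upper bound for it is called \emph{effective} if its proof allows one to compute $q_0(\mu)$.

For $\pi$ the story begins with Mahler's exponent $42$ \cite{Mah53}. After work of Mignotte and Chudnovsky,
Hata \cite{Hat93} reached $8.0160\dots$, Salikhov \cite{Sal10} reached $7.6063\dots$, and Zeilberger and Zudilin \cite{ZZ20} reached
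$7.103205\dots$\,. In 2026 Bai \cite{Bai26} lowered the last number to $7.101862\dots$, and Moor and Rieck \cite{MR26}
found a new family of integrals that gives $6.0446$, with an explicit $q_0$. All these bounds are effective.

Also in 2026, a preprint of OpenAI \cite{OAI26} showed that the irrationality measure of $\pi$ equals~$2$.
Like Roth's proof for algebraic numbers, that argument derives a contradiction from many hypothetical good approximations
of widely different sizes. It gives no bound for the denominator of any single one of them, so its $q_0(\mu)$ is ineffective.
To our knowledge, $6.0446$ has remained the effective record. We improve it as follows.

\begin{theorem}
There is an effectively computable number $q_0$ such that
$$
\biggl|\pi-\frac aq\biggr|>q^{-5.55}
$$
for all integers $a$ and $q\ge q_0$.
\end{theorem}

The statement one would really like is an effective exponent $2+\epsilon$, and we do not reach it.

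Part~\ref{partI} explains the plan and where its ingredients come from. Part~\ref{partII} contains the proof and does not depend on Part~\ref{partI}.
The numerical input consists of four roots of explicit equations and values of elementary functions at these roots. It can be checked with a calculator.

\part{From one integral to a determinant}
\label{partI}

\subsection*{The strategy}

Suppose that for each large $n$ we have a polynomial $D_n\in\Z[X]$ of degree at most $n$ such that
$$
|D_n(X)|\le e^{-\tau n^2}\quad\text{whenever}\quad|X-\pi|\le e^{-\lambda n}.
$$
If $|\pi-a/q|\le e^{-\lambda n}$ and $q<e^{\tau n}$, then the integer $q^nD_n(a/q)$ has absolute value less than~$1$.
Provided that we can rule out its vanishing, every exponent larger than $\lambda/\tau$ is effective.
The classical method is the case in which $D_n$ is the $n$th power of one small linear form in $1$ and $\pi$.

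The linear forms of Moor and Rieck are
$$
-i\int_{1-i}^{1+i}\biggl(\frac{(W-3)^5(W-2)^3}{(W^2-8)^2}\biggr)^n\frac{\d z}z,
\qquad W=z+\frac2z.
$$
We remove $2n$ of the $8n$ linear factors in the numerator. In their place we insert the monomials $W^{r+s}$
with $0\le r,s<n$, and take the determinant. This determinant is an $n$-fold integral containing the square of a Vandermonde product,
which is very small because the path is short in the $W$-plane. The denominators grow a little, but the trade is profitable:
\begin{center}
\medskip
\begin{tabular}{l|ccccc}
 & decay & denominators & $\tau$ & $\lambda$ & $\lambda/\tau$\\ \hline
one integral \cite{MR26} & $6.530$ & $3.706$ & $2.824$ & $17.070$ & $6.045$\\
determinant & $6.958$ & $3.831$ & $3.126$ & $17.344$ & $5.548$
\end{tabular}
\medskip
\end{center}

\subsection*{Where the ingredients come from}

The family of integrands and the symmetry $z\mapsto2/z$ are due to Moor and Rieck \cite{MR26}. We also follow them in removing
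a prime $p$ from a denominator by splitting a $p$th power off the integrand; savings of this kind appear in \cite{Hat93,ZZ20} as well.
Hankel determinants of linear forms were proposed as a general tool for irrationality by Zudilin \cite{Zud17}; see \cite{Bro26,FLSZ26}
for later developments and \cite{CDT25} for a related approach to effective measures.
Closest in method is the work of Davidson and Raja \cite{DR26} on $\zeta(3)$, which follows work on $\zeta(5)$ based on Fauzan's determinants.
They too control a perturbed determinant by a logarithmic energy inequality with a signed measure.
Our nonvanishing argument uses the Pearson relation, a standard tool for semiclassical moment functionals.

What has to be supplied for $\pi$ is the arithmetic of the determinant (Lemmas~\ref{lem2} and~\ref{lem3}),
and a contour and a comparison measure that are both good and explicit (Lemmas~\ref{lem4}--\ref{lem7}).

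\subsection*{Choosing the numbers}

At $X\ne\pi$ each entry of the determinant is an integral over the original path plus $X-\pi$ times a residue.
So each of the $n$ integration variables lies either on the path or, at the price of a factor $|X-\pi|$, on a loop around $W=\infty$.
It would be wasteful to make $|X-\pi|$ so small that the loop never matters. In our estimate it carries $18$ per cent of the variables;
not by accident, $0.18$ is close to $1/5.55$.

Near the place where the other variables concentrate, the best path looks like the letter~Y.
We approximate it by three circular arcs, for which the conformal map is elementary. The constants in that map were adjusted so that the
symmetry condition of Gonchar and Rakhmanov \cite{GR89} holds approximately.
Rough estimates for neighbouring exponents suggested only small further gains.
We make no claim of optimality, and none of these heuristics is used below.

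\part{A complete proof of the effective bound}
\label{partII}

All implied constants, all $o$-terms and all thresholds hidden in the words ``for large~$n$'' are effective and independent of the fraction $a/q$.

\subsection*{The determinants}
Put $W=z+2/z$ and $Y=z-2/z$, so that
$$
Y^2=W^2-8,\qquad\frac{\d z}z=\frac{\d W}Y,\qquad W(1\pm i)=2,\qquad W(1)=3.
$$
Let $\cR=\Z[W,1/(W^2-8)]$. For $g\in\cR\otimes\Q$ define
$$
I(g)=-i\int_{1-i}^{1+i}g(W)\,\frac{\d z}z,
$$
the path being a straight segment. As a function of $z$, such a $g$ has poles only at $0$, $\infty$ and $\pm\sqrt2$.
We call the largest order of these poles the \emph{order} of~$g$. If the order is at most $N$, then
\begin{equation}
\frac{g(W)}z=\sum_{|l|\le N}c_lz^{l-1}+\sum_{\pm}\sum_{l=0}^{N-1}\frac{c_l^\pm}{(z\mp\sqrt2)^{l+1}}.
\label{eq:pf}
\end{equation}
The form $g(W)\,\d z/z$ changes sign under $z\mapsto2/z$, and this map fixes $\pm\sqrt2$. Hence the residues $c_0^\pm$ vanish.
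Integrating \eqref{eq:pf} termwise, we get $g(W)/z=F'(z)+c_0/z$ with $F\in\Q(z)$ and $c_0\in\Q$. Therefore
$$
I(g)=u(g)+v(g)\pi,\qquad u(g)=-i\bigl(F(1+i)-F(1-i)\bigr)\in\Q,\qquad v(g)=\frac{c_0}2\in\Q.
$$
Our weight and our determinants are
\begin{equation}
f=\frac{(W-3)^4(W-2)^2}{(W^2-8)^2},\qquad
\Delta_{n,k}(X)=\det_{0\le r,s<k}\bigl(u(f^nW^{r+s})+Xv(f^nW^{r+s})\bigr).
\label{eq:Delta}
\end{equation}
We shall use the three sizes $k=n-2,\,n-1,\,n$. For these, every $f^nW^{r+s}$ in \eqref{eq:Delta} has order at most~$4n$.

\subsection*{Arithmetic}

\begin{lemma}
\label{lem1}
Let $g\in\cR$ have order at most $N$, where $N\ge1$, and let $p$ be an odd prime.

\textup{(a)} We have $2v(g)\in\Z$ and $\ord_pu(g)\ge-\lfloor\log N/\log p\rfloor$.

\textup{(b)} If $N<p^2$ and the reduction of $g\,\d z/z$ modulo $p$ is the differential of an element of $\F_p(z)$, then $\ord_pu(g)\ge0$.
\end{lemma}

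\begin{proof}
Since $c_0^\pm=0$, the number $c_0$ is the constant term in the expansion of $g$ at $z=\infty$.
The expansions of $W$ and $1/Y=z^{-1}(1-2z^{-2})^{-1}$ have integer coefficients, so $c_0\in\Z$.

The differences between $0,\sqrt2,-\sqrt2$ are units in $\Z[1/2,\sqrt2]$, so all coefficients in \eqref{eq:pf} belong to this ring.
The differences between these three points and $1\pm i$ are units in $\Z[1/2,\sqrt2,i]$, because $(1\pm i)^2-2=-2\pm2i$.
Thus $p$ can enter the denominator of $u(g)$ only through the divisions by $l$ in the termwise integration. This proves~(a).

For (b), reduce \eqref{eq:pf} modulo any prime above $p$; the poles remain distinct.
In characteristic $p$, a Laurent expansion of a derivative contains no exponent congruent to $-1$ modulo~$p$.
As $p$ is unramified in $\Q(\sqrt2)$, it follows that $p$ divides $c_l$ and $c_l^\pm$ whenever $p\mid l$.
No nonzero $l$ in \eqref{eq:pf} is divisible by $p^2$, and (b) follows.
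\end{proof}

\begin{lemma}
\label{lem2}
For $n\ge1$ and $0\le l\le2n$,
$$
\ord_2u\bigl(f^n(W-2)^l\bigr)\ge\tfrac32\,l-n-\log_2(8n+1).
$$
\end{lemma}

\begin{proof}
Let $\varpi=1+i$, so that $\ord_2\varpi=\frac12$. Substitute $z=\varpi(1-\varpi x)$; then $x=0$ and $x=1$ correspond to $z=1+i$ and $z=1-i$, and
$$
W-2=\frac4\varpi\cdot\frac{x(1-x)}{1-\varpi x},\qquad
Y=2i\,\frac{1-2x+\varpi x^2}{1-\varpi x},\qquad
\frac{\d z}z=-\frac{\varpi\,\d x}{1-\varpi x}.
$$
For $g=f^n(W-2)^l$ this gives
$$
g\,\frac{\d z}z=c\sum_{m\ge0}s_mx^m\,\d x,\qquad c=\Bigl(\frac4\varpi\Bigr)^{2n+l}(2i)^{-4n},\qquad s_m\in\Z[i],
$$
where $\ord_2c=\frac32l-n$.

Say that a power series has \emph{defect} $d$ if its $m$th coefficient has $2$-adic order at least $m/4-d$ for all $m$.
Defects add under multiplication. The series $W-3$, $1-\varpi x$, $(1-\varpi x)^{-1}$ and $(1-2x+\varpi x^2)^{-1}$ have defect $0$,
and $x(1-x)$ has defect $\frac12$. Hence $\ord_2s_m\ge\max\{0,m/4-2n\}$, and so
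$$
\ord_2\frac{s_m}{m+1}\ge-\log_2(8n+1)\quad\text{for all }m\ge0.
$$

We have the identity of formal power series
$$
F(z(x))-F(1+i)+c_0\log(1-\varpi x)=c\sum_{m\ge0}\frac{s_m}{m+1}\,x^{m+1}.
$$
The denominator of $F(z(x))$ is a product of powers of $1-\varpi x$ and $1-2x+\varpi x^2$.
Consequently its Taylor series converges at $x=1$, in $\Q_2(i)$, to $F(1-i)$.
The logarithmic series converges there to the $2$-adic logarithm of the root of unity $-i$, which is~$0$.
Putting $x=1$ proves the lemma.
\end{proof}

An odd prime $p$ with $2\sqrt n<p\le4n$ can contribute $p^k$ to the denominator of the determinant. For some primes we can do better.
For $m=0,1,\dots,6$ put
$$
h=\lfloor m/2\rfloor,\qquad b=2(m-h),
$$
and, with $x_+=\max\{x,0\}$,
$$
\sigma_m(x)=\min\bigl\{1-hx-(bx-2)_+,\ (h+1)x-1-(2-bx)_+\bigr\}-|(2m+1)x-4|.
$$

\begin{lemma}
\label{lem3}
Let $p\ge17$ be a prime with $p^2>4n$, let $n-2\le k\le n$, and let $0\le m\le6$.
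The matrix $\bigl(p\,u(f^nW^{r+s})\bigr)_{0\le r,s<k}$ is $p$-integral, and the kernel of its reduction modulo $p$
has dimension at least $n\sigma_m(p/n)-3$.
\end{lemma}

\begin{proof}
For $g\in\cR$ of order less than $p^2$, put $\Lambda(g\,\d z/z)=p\,u(g)\bmod p$.
By Lemma~\ref{lem1}, this is well defined, depends only on $g$ modulo $p$, and vanishes on forms that are exact modulo~$p$.
We must find many polynomials $P_1\in\F_p[W]$ of degree less than $k$ such that $\Lambda(f^nP_1P_2\,\d z/z)=0$ whenever $\deg P_2<k$.

Write $M=2m+1$ and $\varphi=(W-3)^M(W-2)^bY^{-M}$. Then
$$
\frac{f^n}Y=\varphi^p\,(W-3)^{4n-Mp}(W-2)^{2n-bp}(W^2-8)^{(Mp-4n-1)/2}=\varphi^p\,\frac{R_1}{R_0},
$$
where $R_1$ and $R_0$ are the monic polynomials that collect the positive and the negative exponents, respectively.
Considering the two signs of the odd number $Mp-4n$, we see that
\begin{equation}
\deg R_0\le|Mp-4n|+1+(bp-2n)_+,\qquad\deg R_1\le|Mp-4n|+(2n-bp)_+.
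\label{eq:R}
\end{equation}
For $0\le l\le(2h+1)p-2$, the function $\varphi^pYW^l$ belongs to $\cR$ and has order less than $Mp<p^2$.
Thus $\Lambda$ is defined on all the forms $\varphi^pW^l\,\d W$ with such~$l$.

Choose a nonzero polynomial $Q$ over $\F_p$, of degree at most $h$, that satisfies the $h$ linear conditions
$$
\Lambda\bigl(\varphi^pQ(W^p)W^{jp-1}\,\d W\bigr)=0,\qquad j=1,\dots,h.
$$
If $l\not\equiv-1\pmod p$, then $\varphi^pQ(W^p)W^l\,\d W$ is, modulo $p$, the differential of $\varphi^pQ(W^p)W^{l+1}/(l+1)$.
It follows that $\Lambda(\varphi^pQ(W^p)T\,\d W)=0$ for every polynomial $T$ of degree at most $(h+1)p-2$.

Now take $P_1=R_0\,Q(W^p)\,S$ with $S\in\F_p[W]$. Then
$$
f^nP_1P_2\,\frac{\d z}z=\varphi^pQ(W^p)\,R_1SP_2\,\d W.
$$
So $P_1$ has degree less than $k$ and lies in the kernel as soon as
$$
\deg S<\min\bigl\{k-hp-\deg R_0,\ (h+1)p-k-\deg R_1\bigr\}.
$$
By \eqref{eq:R}, this minimum is at least $n\sigma_m(p/n)-3$.
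\end{proof}

We have $\sigma_0(x)=2x-7$ on $[\frac72,4]$. For $m\ge1$, the graph of $\sigma_m$ over the interval $J_m$ in the following table is a triangle,
with its apex at $x=4/(2m+1)$ and height $1/(2m+1)$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccc}
m&0&1&2&3&4&5&6\\ \hline
J_m&(\frac72,4)&(\frac54,\frac75)&(\frac79,\frac56)&(\frac59,\frac7{12})&(\frac7{16},\frac5{11})&(\frac5{14},\frac7{19})&(\frac7{23},\frac5{16})\\
\int_{J_m}\sigma_m&\frac14&\frac1{40}&\frac1{180}&\frac1{504}&\frac1{1056}&\frac3{5852}&\frac3{9568}
\end{array}
$$
These intervals are disjoint, and the seven integrals add up to more than $0.2843$.

\begin{proposition}
\label{prop1}
Let $n$ be large, $n-2\le k\le n$, and let $a$ and $q\ge1$ be integers with $\Delta_{n,k}(a/q)\ne0$. Then
$$
\log|\Delta_{n,k}(a/q)|\ge-n\log q-3.8313\,n^2.
$$
\end{proposition}

\begin{proof}
We bound the denominator of the nonzero rational number
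$$
D=q^k\Delta_{n,k}(a/q)=\det\bigl(q\,u(f^nW^{r+s})+a\,v(f^nW^{r+s})\bigr).
$$

For the prime $2$, replace the basis $W^r$ by $(W-2)^r$; this does not change~$D$.
By Lemmas~\ref{lem1} and~\ref{lem2}, the $(r,s)$ entry then has $2$-adic order at least
$$
\min\bigl\{0,\tfrac32(r+s)-n\bigr\}-\log_2(8n+1)\ge-\tfrac12(n-3r)_+-\tfrac12(n-3s)_+-\log_2(8n+1).
$$
Hence $\ord_2D\ge-\sum_{r\ge0}(n-3r)_+-O(n\log n)=-n^2/6-O(n\log n)$.

By Lemma~\ref{lem1}(a), the odd primes $p\le2\sqrt n$ contribute $O(n^{3/2}\log n)$ to the logarithm of the denominator,
and the primes $p>4n$ contribute nothing. For each remaining prime $\ord_pD\ge-n$.
If moreover $p/n\in J_m$, multiply the matrix by $p$. It becomes $p$-integral, and its reduction is $q$ times the reduced matrix of Lemma~\ref{lem3}.
Its determinant is therefore divisible by $p^d$, where $d$ is the dimension of the kernel in that lemma. This gives
$$
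\ord_pD\ge-n+n\sigma_m(p/n)-3.
$$
By the Prime Number Theorem, which has an effective error term, the logarithm of the denominator of $D$ is at most
$$
\bigl(\tfrac16\log2+4-0.2843+o(1)\bigr)n^2=(3.83122\ldots+o(1))\,n^2.\qedhere
$$
\end{proof}

\subsection*{Nonvanishing}

\begin{proposition}
\label{prop2}
For every $n\ge3$ and $X\in\Q$ there is a $k\in\{n-2,n-1,n\}$ with $\Delta_{n,k}(X)\ne0$.
\end{proposition}

\begin{proof}
For $P\in\Q[W]$ write $L(P)=u(f^nP)+Xv(f^nP)$. Put
$$
A=(W-2)(W-3)(W^2-8),\qquad B=A'+A\Bigl(n\frac{f'}f-\frac W{W^2-8}\Bigr).
$$
Then $B$ is a cubic polynomial with leading coefficient $2n+3$, and
$$
\d\Bigl(\frac{f^nAP}Y\Bigr)=f^n(AP'+BP)\,\frac{\d z}z.
$$
The function $f^nAP/Y$ is rational in $z$ and vanishes at $1\pm i$. So both $u$ and $v$ vanish on $f^n(AP'+BP)$, and
\begin{equation}
L(AP'+BP)=0\quad\text{for all }P\in\Q[W].
\label{eq:Pearson}
\end{equation}

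We claim that no monic $Q\in\Q[W]$, of degree $m$ say, satisfies $L(QW^l)=0$ for all $l\le m+2$.
Suppose one does. Taking $P=Q^2W^l$ in \eqref{eq:Pearson} gives $L(QS_l)=0$, where $S_l$ is a polynomial of degree $m+l+3$
with leading coefficient $2m+l+2n+3\ne0$. By induction on the degree, $L(QP)=0$ for every polynomial~$P$.
Restricting to multiples of $(W^2-8)^{2n}$, we obtain a nonzero polynomial $Q_1$ such that $u(Q_1P)+Xv(Q_1P)=0$ for all~$P$.

When $g$ is a polynomial, we can compute $I(g)$ and $c_0$ on the circle $z=\sqrt2e^{i\theta}$. This yields
$$
u(g)+Xv(g)=I(g)+(X-\pi)v(g)=\int_0^\pi g(\sqrt8\cos\theta)\,\chi(\theta)\,\d\theta,
$$
where $\chi=2+(X-\pi)/(2\pi)$ on $(0,\pi/4)$ and $\chi=(X-\pi)/(2\pi)$ on $(\pi/4,\pi)$.
By the Weierstrass approximation theorem, $Q_1(\sqrt8\cos\theta)\chi(\theta)$ vanishes almost everywhere. This is impossible, and the claim follows.

Now suppose that $\Delta_{n,m}(X)\ne0$, as is the case for the empty determinant $m=0$.
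There is a monic $Q$ of degree $m$ with $L(QW^l)=0$ for $l<m$. By the claim, the least $j\ge0$ with $L(QW^{m+j})\ne0$ is at most~$2$.
In the basis $1,\dots,W^{m-1},Q,QW,\dots,QW^j$, the matrix of the bilinear form $L(P_1P_2)$ is block diagonal.
Its second block has zeros above the antidiagonal and $L(QW^{m+j})$ on it. Hence
$$
\Delta_{n,m+j+1}(X)=\pm\Delta_{n,m}(X)\,L(QW^{m+j})^{j+1}\ne0.
$$
Thus successive sizes with nonzero determinant differ by at most~$3$.
\end{proof}

\subsection*{Asymptotics}
On the half-plane $\HH=\{\Re t>0\}$ define, with the principal branch of the power,
$$
U(t)=2.74+\frac{6\,(t^2+0.09)^{4/7}}{t^2-1},\qquad\psi(t)=3-\frac1{U(t)}.
$$
The substitution $t=(1+\zeta)/(1-\zeta)$, $|\zeta|<1$, gives
$$
\frac{1.5\cdot1.09^{4/7}}{U-2.74}=\zeta\,(1-\zeta)^{-6/7}(1-\eta\zeta)^{-4/7}(1-\bar\eta\zeta)^{-4/7}
$$
for a certain $\eta$ with $|\eta|=1$. The three exponents are negative and add up to $-2$, so $\zeta$ times the logarithmic derivative of the right-hand side
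has positive real part. The right-hand side is therefore starlike, and in particular univalent.
It follows that $\psi$ maps $\HH$ conformally onto the complement of a continuum $K$ in the Riemann sphere.
It extends continuously to the imaginary axis, which it maps into~$K$.

The function $U$ decreases from $1.22\dots$ to $-\infty$ on $(0,1)$, and from $+\infty$ to $2.74$ on $(1,\infty)$.
Let $t_0=1$, and define positive numbers $t_1,t_2,t_3,t_4$ by
$$
U(t_1)=1,\qquad U(t_2)=3+\sqrt8,\qquad U(t_3)=3-\sqrt8,\qquad U(t_4)=0.
$$
Their images $W_j=\psi(t_j)$ are $3,2,\sqrt8,-\sqrt8,\infty$. In particular, $K$ is a compact subset of~$\mathbb C$.
We also use the coordinate $y=(t_4-t)/(t_4+t)$, which identifies $\HH$ with the unit disc, and we define a sixth point $t_5$ by $y_5=0.0225$.
The table assigns a weight $e_j$ to each point and lists the rounded values of $t_j$, of $y_j$, and of $\beta_j=2.6\,t_j/(1.69+t_j^2)$:
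$$
\begin{array}{c|c|r|l|l|l}
j&W_j&e_j&\quad t_j&\quad y_j&\quad\beta_j\\ \hline
0&3&4&1&-0.4936902&0.96654\\
1&2&2&0.1432465&\phantom{-}0.4058779&0.21774\\
2&\sqrt8&-2&2.6273860&-0.7714595&0.79496\\
3&-\sqrt8&-2&0.3143692&\phantom{-}0.0376477&0.45692\\
4&\infty&-4&0.3389658&\phantom{-}0&0.48829\\
5&\psi(t_5)&0.36&0.3240480&\phantom{-}0.0225&0.46937
\end{array}
$$
Note that $\log|f|=\sum_{j=0}^3e_j\log|W-W_j|$. The Green function of the complement of $K$ with pole at $W_j$ is
$$
G_j=\log\biggl|\frac{t+t_j}{t-t_j}\biggr|=\log\biggl|\frac{1-yy_j}{y-y_j}\biggr|.
$$
We regard it as a function of $W=\psi(t)$, of $t$ or of $y$, as convenient, and extend it by $0$ to~$K$. Put
$$
\Psi=-\sum_{j=0}^5e_jG_j.
$$

Let $\gamma$ be the path in the $t$-plane that runs along the real axis from $t_1$ to $0$, along the imaginary axis to $1.3i$,
along the circle $|t|=1.3$ to $1.3$, and along the real axis to~$1$. Let $\Gamma$ be the union of $\psi(\gamma)$ and its complex conjugate.
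Let $\cC$ be the image in the $W$-plane of the circle
$$
|y|=\rho,\qquad\rho=0.0255.
$$
The sets $\Gamma$ and $\cC$ are compact and avoid $\pm\sqrt8$. Also $|y|>\rho$ on $\gamma$.

\begin{lemma}
\label{lem4}
There are complex measures $m_1$ on $\Gamma$ and $m_2$ on $\cC$, of finite total variation, such that
$I(g)=\int g\,\d m_1$ and $v(g)=\int g\,\d m_2$ for all $g\in\cR\otimes\Q$.
\end{lemma}

\begin{proof}
The two halves of the segment $[1-i,1+i]$ are mapped to two conjugate paths joining $W=2$ and $W=3$.
One lies in the closed upper half-plane and the other in the closed lower half-plane, and both avoid $\pm\sqrt8$.
The map $\psi$ is injective and commutes with conjugation, so it sends the open first quadrant into one of the two open half-planes.
Hence the rectifiable path $\psi(\gamma)$ and its conjugate have the same properties.
A closed half-plane with $\pm\sqrt8$ removed is simply connected, so Cauchy's theorem moves the integral of $g\,\d W/Y$ onto~$\Gamma$.

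Next, $c_0=(2\pi i)^{-1}\oint g\,\d W/Y$ over a large circle, with $Y\sim W$.
The disc $|y|\le\rho$ contains $y_4$ but neither $y_2$ nor $y_3$, so this integral can be moved onto~$\cC$.
\end{proof}

\begin{lemma}
\label{lem5}
We have $\Psi\le0$ on $\Gamma$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the four pieces of $\gamma$. On the imaginary axis $\Psi=0$, and at the endpoints $t_1$ and $1$ we have $\Psi=-\infty$.

For $0\le t<t_1$ we have $G_j=2\artanh(t/t_j)$ for every $j$, so
$$
-\Psi=2\sum_{m\text{ odd}}\frac{t^m}m\sum_{j=0}^5e_jt_j^{-m}.
$$
For $m=1$ the inner sum is $0.149\ldots>0$. For $m\ge3$ it is at least $2t_1^{-m}-8t_3^{-m}$, which is positive because $t_3>2t_1$.

For $t=1.3e^{i\theta}$ with $0\le\theta\le\pi/2$ we have $G_j=\artanh(\beta_j\cos\theta)$, so
$$
-\Psi=\sum_{m\text{ odd}}\frac{\cos^m\theta}m\sum_{j=0}^5e_j\beta_j^m.
$$
For $m=1$ the inner sum is $0.013\ldots>0$. For $m\ge3$ it is at least $4\cdot0.96^m-2\cdot0.8^m-6\cdot0.49^m>0$.

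For $1<t\le1.3$ and $j=3,4$, convexity gives $G_j=2\artanh(t_j/t)\le t_jG_0$. As $2t_3+4t_4<2$, we get $-\Psi\ge2G_0-2G_2$.
On this interval $G_0$ decreases and $G_2$ increases. At $t=1.3$ they equal $2.03\dots$ and $1.08\dots$, so $-\Psi>0$.
\end{proof}

\begin{lemma}
\label{lem6}
We have $\Psi<17.344$ on $\cC$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_1+\Psi_2$, where
\begin{align*}
\Psi_1&=-4\log|y|-2\log|y-y_3|+0.36\log|y-y_5|,\\
\Psi_2&=-4G_0-2G_1+2G_2+2\log|1-yy_3|-0.36\log|1-yy_5|.
\end{align*}
Let $|y|=\rho$ and $x=|y-y_5|^2/y_5$. Then $|y-y_3|^2/y_3=x+d$ with the constant
$$
d=(y_3-y_5)\Bigl(1-\frac{\rho^2}{y_3y_5}\Bigr)=0.0035196\dots.
$$
The weighted inequality of arithmetic and geometric means gives $x+d\ge(x/0.18)^{0.18}(d/0.82)^{0.82}$. Therefore
$$
\Psi_1\le-4\log\rho-\log y_3+0.18\log(0.18\,y_5)+0.82\log(0.82/d)=21.4339\dots.
$$

For $|y|<|y_j|$ we have $G_j=-\log|y_j|+\Re\sum_{m\ge1}(y_j^{-m}-y_j^m)y^m/m$. Hence $\Psi_2=\Re\sum_{m\ge0}a_my^m$ on $|y|\le\rho$, with
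$$
a_0=-4.10785\dots,\qquad a_1=0.8948\dots,\qquad a_2=-12.540\dots.
$$
Since $|y_0|,|y_1|,|y_2|>0.4$ and $0<y_3,y_5<0.04$, we also have $|a_m|\le8\cdot0.4^{-m}/m$ for $m\ge1$.
For $y=\rho e^{i\theta}$ the terms with $m\ge3$ thus contribute less than $0.00074$. Maximizing a quadratic in $\cos\theta$, we find
$$
a_1\rho\cos\theta+a_2\rho^2\cos2\theta\le|a_2|\rho^2+\frac{a_1^2}{8|a_2|}<0.01615.
$$
So $\Psi_2<-4.0909$, and $\Psi<21.434-4.0909<17.344$.
\end{proof}

For compactly supported real measures write
$$
V_\kappa(W)=\int\log|W-x|\,\d\kappa(x),\qquad\langle\kappa,\kappa'\rangle=\int V_\kappa\,\d\kappa'.
$$
We use the following classical facts; see \cite[Lemma I.1.8 and Section II.4]{ST97} for the first two.
\begin{itemize}
\item[(i)] If $\kappa$ has total mass $0$ and is a difference of two positive measures of finite energy, then $\langle\kappa,\kappa\rangle\le0$.
\item[(ii)] Let $G(\,\cdot\,,w)$ be the Green function of the complement of $K$ with pole $w$, and let $\omega_w$ be the harmonic measure on $K$ seen from $w$.
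Then $V_{\omega_\infty}(W)=G(W,\infty)+\log\capa K$, and for finite $w$,
$$
V_{\omega_w}(W)=\log|W-w|+G(W,w)-G(w,\infty).
$$
\item[(iii)] Since $K$ is a continuum, these potentials are H\"older continuous with exponent $\frac12$ on bounded sets (a consequence of Koebe's distortion theorem).
\end{itemize}

\begin{lemma}
\label{lem7}
There are a constant $\ell$ and a signed measure $\kappa$ on $K\cup\cC$, of total mass $1$, such that
$$
\log|f|+2V_\kappa=\ell+\Psi\quad\text{on }\Gamma\cup\cC,\qquad\text{and}\qquad\ell-\langle\kappa,\kappa\rangle<-6.95774.
$$
The measure $\kappa$ is a linear combination of probability measures whose potentials are H\"older continuous with exponent $\frac12$ on bounded sets.
\end{lemma}

\begin{proof}
Write $\omega_j=\omega_{W_j}$. Define a symmetric matrix $(H_{jl})_{0\le j,l\le4}$ as follows. For distinct $j,l\le3$,
$$
H_{jl}=\log|W_j-W_l|+G_j(W_l),\qquad H_{jj}=\log|2t_j\psi'(t_j)|,\qquad H_{j4}=G_j(\infty),
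$$
and $H_{44}=-\log\capa K=\log|2t_4U'(t_4)|$. Here $H_{jj}$ is the value of $\log|W-W_j|+G_j$ at $W=W_j$. By (ii),
$$
V_{\omega_j}=\log|W-W_j|+G_j-H_{j4}\quad(j\le3),\qquad V_{\omega_4}=G_4-H_{44}.
$$
Since $G_j=0$ on $K$, integration gives $\langle\omega_j,\omega_l\rangle=H_{jl}-H_{j4}-H_{l4}$ for all $j,l\le4$.

The weights $e_0,\dots,e_4$ add up to $-2$, so $\kappa_0=-\frac12\sum_{j\le4}e_j\omega_j$ has mass $1$. With $\ell_0=\sum_{j\le4}e_jH_{j4}$ we obtain
\begin{equation}
\log|f|+2V_{\kappa_0}=\ell_0-\sum_{j\le4}e_jG_j,\qquad
\langle\kappa_0,\kappa_0\rangle=\ell_0+\frac14\sum_{j,l\le4}e_je_lH_{jl}.
\label{eq:k0}
\end{equation}
From the table and the formula for $\psi$, the upper triangle of $(H_{jl})$ is, to six decimal places,
$$
\begin{pmatrix}
-0.454710&\phantom{-}0.288477&-0.961210&2.413520&0.705847\\
&-0.123047&-0.079077&2.558169&0.901703\\
&&-1.513525&1.973322&0.259471\\
&&&4.960401&3.279485\\
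&&&&1.596290
\end{pmatrix}.
$$
This gives
\begin{equation}
\frac14\sum_{j,l\le4}e_je_lH_{jl}=7.1255\ldots>7.12545.
\label{eq:H}
\end{equation}

Next we move some mass to $\cC$. Let $\nu$ be the harmonic measure of the disc $|y|<\rho$ seen from $y_5$, transported to $\cC$, and put $\kappa_1=\nu-\omega_5$.
The measure $\nu$ has a smooth density on a smooth curve, so its potential is Lipschitz.
By the mean value property, $\int\omega_w\,\d\nu(w)=\omega_5$, and $\int G(W,w)\,\d\nu(w)=G_5(W)$ when $W\in K$ or $|y|\ge\rho$.
Moreover $G(w,\infty)=-\log\rho$ on $\cC$. Averaging (ii) with respect to $\nu$, we find
$$
V_{\kappa_1}=-G_5-\log\rho\quad\text{on }K\text{ and for }|y|\ge\rho.
$$
Hence $\langle\kappa_1,\kappa_0\rangle=-\log\rho$ and $\langle\kappa_1,\kappa_1\rangle=-\int G_5\,\d\nu$.
On the circle $|y|=\rho$ we have $|y-y_5|=|\rho-yy_5/\rho|$, so another use of the mean value property gives
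\begin{equation}
\int G_5\,\d\nu=\log\frac{\rho\,(1-y_5^2)}{\rho^2-y_5^2}=5.1761\dots.
\label{eq:g}
\end{equation}

Take $\kappa=\kappa_0+0.18\,\kappa_1$ and $\ell=\ell_0-0.36\log\rho$. The identity in the lemma follows from \eqref{eq:k0}. By \eqref{eq:k0}--\eqref{eq:g},
$$
\ell-\langle\kappa,\kappa\rangle=-\frac14\sum_{j,l\le4}e_je_lH_{jl}+0.18^2\int G_5\,\d\nu<-7.12545+0.16771=-6.95774.\qedhere
$$
\end{proof}

\begin{proposition}
\label{prop3}
Let $n$ be large, $n-2\le k\le n$, and $|X-\pi|\le e^{-17.344\,n}$. Then
$$
|\Delta_{n,k}(X)|\le e^{-6.9577\,n^2}.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem4}, the entries in \eqref{eq:Delta} are $\int f^nW^{r+s}\,\d m$, where $m=m_1+(X-\pi)m_2$. Heine's formula gives
$$
\Delta_{n,k}(X)=\frac1{k!}\idotsint\prod_{r<s}(x_r-x_s)^2\prod_{r=1}^kf(x_r)^n\,\d m(x_1)\cdots\d m(x_k).
$$
Put $\Phi=\log|f|$ on $\Gamma$ and $\Phi=\log|f|-17.344$ on $\cC$. Then
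\begin{equation}
\log|\Delta_{n,k}(X)|\le\sup_{x_1,\dots,x_k\in\Gamma\cup\cC}\biggl(\sum_{r\ne s}\log|x_r-x_s|+n\sum_r\Phi(x_r)\biggr)+O(n).
\label{eq:sup}
\end{equation}

Fix the points $x_r$, and let $\xi$ be the sum of the uniform probability measures on the circles of radius $1/n$ centred at them.
Since the logarithm of the modulus is subharmonic,
$$
\langle\xi,\xi\rangle\ge\sum_{r\ne s}\log|x_r-x_s|-k\log n.
$$
By H\"older continuity, $\langle\kappa,\xi\rangle=\sum_rV_\kappa(x_r)+O(n^{1/2})$.
The measure $\xi-k\kappa$ has mass $0$, so (i) gives $\langle\xi,\xi\rangle\le2k\langle\kappa,\xi\rangle-k^2\langle\kappa,\kappa\rangle$.
As $k=n+O(1)$ and $V_\kappa$ is bounded on $\Gamma\cup\cC$, we conclude that
$$
\sum_{r\ne s}\log|x_r-x_s|\le2n\sum_rV_\kappa(x_r)-n^2\langle\kappa,\kappa\rangle+O(n^{3/2}).
$$
Lemmas~\ref{lem5}, \ref{lem6} and~\ref{lem7} show that $\Phi+2V_\kappa\le\ell$ on $\Gamma\cup\cC$.
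So the right-hand side of \eqref{eq:sup} is at most
$$
\bigl(\ell-\langle\kappa,\kappa\rangle\bigr)n^2+O(n^{3/2})\le-6.95774\,n^2+O(n^{3/2}).\qedhere
$$
\end{proof}

\subsection*{The new effective record}
Suppose that $|\pi-a/q|\le q^{-5.55}$, and put
$$
n=\Bigl\lceil\frac{\log q}{3.126}\Bigr\rceil.
$$
Since $5.55\cdot3.126=17.3493>17.344$, for large $n$ we have
$$
\biggl|\pi-\frac aq\biggr|\le e^{-17.3493(n-1)}\le e^{-17.344\,n}.
$$
By Proposition~\ref{prop2}, there is a $k\in\{n-2,n-1,n\}$ with $\Delta_{n,k}(a/q)\ne0$. Propositions~\ref{prop1} and~\ref{prop3} then give
$$
-6.9573\,n^2=-(3.126+3.8313)\,n^2\le\log|\Delta_{n,k}(a/q)|\le-6.9577\,n^2,
$$
which is absurd. Hence $n$, and with it $q\le e^{3.126\,n}$, lies below an effectively computable bound. This proves the Theorem.\qed

\end{document}
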